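\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large \bf Exact Simulation of Low Mass Diffraction in $pp$, $p{\rm C}$ and Nucleus--Nucleus Interactions at High Energies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
It is shown that low mass diffraction dissociation can be generated in nuclear collisions exactly, with unit weights, from any finite-channel Good--Walker model of $pp$ scattering. For hadron--nucleus interactions this is done at any coherence length. For nucleus--nucleus interactions at long coherence length, an algorithm produces the exact joint distribution of the absorptive collisions and of the final states of all other nucleons in both nuclei. The amplitudes contain exponentially many terms. Nevertheless, for Woods--Saxon nuclei and an interaction truncated by a cell list, the mean cost of an event is proved to be $O((A+B)A^{1/3})$.\\
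Two conclusions follow: no tuning of binary reactions, in UrQMD or in another pairwise generator, can replace this treatment; and its cost grows with the mass number no faster than that of an ordinary Glauber calculation. All results are analytic. No simulation or fit is reported.
\end{minipage}
\end{center}

\section{$pp$ interactions}
The NA49 and NA61/SHINE Collaborations have measured hadron spectra in $pp$ and $p{\rm C}$ interactions at 20--158 GeV/c \cite{NA49,NA61}. Uzhinsky \cite{Uzhi} compared such data with the UrQMD model \cite{UrQMD}. He found that $\eta$-meson decays do not remove the discrepancies, and that the model needs a new tuning and should include low mass diffraction. He imitated the diffraction by a binary reaction with cross section $0.55\,\sigma_{el}$, and left its correct implementation for nuclear targets as an open task.

The theory of the process is well established \cite{GW,Gribov,Kop}. The difficulty is to turn it into events. DPMJET-II.5 allows single diffraction only when each side has one participant \cite{DPMJET}. In Ref.~\cite{Geant} the process is added to the FTF model through a separate hadron--nucleus cross section. QGSJET generates nuclear events from frozen Good--Walker eigenstates \cite{QGSJET}. The work closest to the present one is the Angantyr model \cite{Angantyr}. Its authors note that a proper generation of diffraction in nucleus--nucleus collisions would be very slow, and use an approximation with auxiliary states. Its recent version reproduces the inelastic $NN$ cross sections, but still classifies the collisions pair by pair \cite{LS}. I know of no earlier polynomial-time generator of the exact joint distribution for two nuclei. One is constructed in Section~3.

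The input is the following model. A nucleon has $K$ diffractive eigenstates $|\alpha\rangle$ and $K$ orthonormal physical states $|f\rangle$. The ground state, of mass $m$, is $|0\rangle=\sum_\alpha\gamma_\alpha|\alpha\rangle$. Two nucleons in states $\alpha,\beta$ at impact parameter $b$ pass each other with amplitude $s(\alpha,\beta;b)$, where $|s|\le1$. They collide absorptively (non-diffractively) with probability $1-|s|^2$. Averages with the weights $|\gamma_\alpha|^2$ are denoted by $\langle\cdot\rangle$. With $\bar s(\alpha)=\langle s(\alpha,\beta;b)\rangle_\beta$, the probability of projectile single diffraction is
\begin{equation}
P_{SD}(b)={\rm Var}\,\bar s=\langle|\bar s|^2\rangle-|\langle\bar s\rangle|^2 .
\end{equation}
Throughout, nucleons move on straight lines and their positions are drawn first. This amounts to summing over the final states of nuclear motion. Elastic and quasi-elastic scattering are therefore not distinguished from the absence of an interaction.

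A binary reaction can be tuned to Eq.~(1), but the tuning does not carry over to nuclei. Consider the event in which the projectile is excited and all target nucleons stay in their ground states. Call a generator \emph{pairwise} if this event requires a single diffractive encounter with some nucleon $j$, and the first such encounter occurs on $j$ with a probability no larger than on a free nucleon. A cascade of binary reactions is pairwise. So is a scheme that classifies each pair using fluctuating variables carried by its two nucleons.

\begin{proposition}
Let $\bar s$ be real, with $s_0=\min_\alpha\bar s\ge0$ and $P_{SD}(b)>0$. Place $n$ target nucleons at the same distance $b$ from the projectile trajectory. At long coherence length, the true probability of the above event is at least $n\,s_0^{2n-2}$ times that given by any pairwise generator which reproduces Eq.~(1).
\end{proposition}
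\begin{proof}
The generator gives at most $nP_{SD}$. Let $\bar s'$ be an independent copy of $\bar s$. The true probability is
\[
{\rm Var}(\bar s^{\,n})=\tfrac12\langle(\bar s^{\,n}-\bar s'^{\,n})^2\rangle
\ge \tfrac12 n^2s_0^{2n-2}\langle(\bar s-\bar s')^2\rangle=n^2s_0^{2n-2}P_{SD}.\qedhere
\]
\end{proof}
Thus a pairwise generator fails for two nucleons wherever $s_0>1/\sqrt2$. In the far periphery, where $s_0\to1$, it is too low by a factor of at least $n$. The cause is the familiar coherent addition of amplitudes.

\section{$p{\rm C}$ interactions}
At beam momentum $p=31$ GeV/c, the coherence length $2p/(M^2-m^2)$ is 4 fm for an excited mass $M=2$ GeV. This is comparable to the size of carbon, so the eigenstates cannot be frozen.

Number the target nucleons in order of increasing $z_j$, and write $s_j$ for the amplitude on nucleon $j$. This nucleon either ends unabsorbed in a physical state $g$, or is absorbed in an eigenstate $\beta$. The corresponding operators on the projectile state are
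\begin{equation}
\begin{split}
L_{j,g}&=\sum_\alpha|\alpha\rangle\langle\alpha|\sum_\beta\langle g|\beta\rangle\,\gamma_\beta\,s_j(\alpha,\beta),\\
L_{j,{\rm abs}\,\beta}&=\sum_\alpha|\alpha\rangle\langle\alpha|\;\gamma_\beta\sqrt{1-|s_j(\alpha,\beta)|^2}.
\end{split}
\end{equation}
Between nucleons the projectile evolves with $D_j=\exp[-i(z_{j+1}-z_j)(\hat M^2-m^2)/2p]$, where $\hat M$ is the mass operator, taken Hermitian. A history of outcomes $o_1,\dots,o_A$ has probability $\|\chi\|^2$, where
\begin{equation}
\chi=L_{A,o_A}D_{A-1}\cdots D_1L_{1,o_1}|0\rangle .
\label{hist}
\end{equation}
If there is no absorption, $\langle f|\chi\rangle$ is the coupled-channel Glauber--Gribov amplitude, to all orders in the diffractive transitions. After the first absorption the projectile is a string, and its further evolution is a separate modelling choice. One may freeze it by setting the later $D_j=1$, or hand the event over to the cascade code. Neither choice affects the earlier outcomes.

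\begin{theorem}
The following procedure generates every history with probability $\|\chi\|^2$. For histories without absorption, it gives the projectile state $f$ with joint probability $|\langle f|\chi\rangle|^2$. It uses $O(K^3A)$ operations.
\end{theorem}
\begin{verbatim}
 psi = |0>
 do j = 1, A                                  ! D(A) = 1
    choose the outcome o with probability |L(j,o) psi|^2
    psi = D(j) L(j,o) psi / |L(j,o) psi|
 end do
 if no absorption: choose f with probability |<f|psi>|^2
\end{verbatim}
\begin{proof}
Completeness of the states $|g\rangle$ gives
\[
\sum_oL_{j,o}^\dagger L_{j,o}=\sum_\alpha|\alpha\rangle\langle\alpha|\sum_\beta|\gamma_\beta|^2\,(|s_j|^2+1-|s_j|^2)=1 .
\]
Each step is therefore a normalized choice. Since $D_j$ is unitary, the product of the chosen probabilities telescopes to $\|\chi\|^2$, and the final vector is $\chi/\|\chi\|$. Forming the operators (2) takes $O(K^3)$ operations per nucleon.
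\end{proof}
This is the quantum-jump method \cite{DCM} applied to the intranuclear cascade. Coherence length effects were included in a transport code earlier, for photon beams, through shadowing of the first interaction \cite{FM}.

To see how much the imitation misses, take two states and $\bar s_j=1-t_j(1+\sqrt\omega\,\hat\sigma)$, where $t_j$ is real and $\hat\sigma$ exchanges $|0\rangle$ and $|1\rangle$. Put $q=(M^2-m^2)/2p$. To first order in $\sqrt\omega$, the amplitude to excite the projectile alone is, up to a phase,
\[
\sqrt\omega\sum_je^{iqz_j}t_j\prod_{k\ne j}(1-t_k).
\]
Let a bar denote the average over one nucleon position, and let $u=\overline{(1-t)^2}$. For independent positions the probability is
\begin{equation}
\omega\left[A\,\overline{t^2}\,u^{A-1}+A(A-1)\,\big|\overline{t(1-t)e^{iqz}}\big|^2u^{A-2}\right],
\end{equation}
a formula of the K\"olbig--Margolis type \cite{KM}. The first term is what a binary cascade gives if the excited baryon rescatters like a proton. The second term is absent from such a cascade.

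Take a density proportional to $e^{-r^2/R_G^2}$ and neglect the $NN$ range. With $\tau=e^{-b^2/R_G^2}/\pi R_G^2$ one has
\[
\overline{t^2}=\sigma_{el}\tau,\qquad u=1-\sigma_{in}\tau,\qquad
\overline{t(1-t)e^{iqz}}=(\sigma_{tot}/2-\sigma_{el})\,\tau\,e^{-q^2R_G^2/4}.
\]
Integration with $d^2b=\pi R_G^2\,d\tau/\tau$ gives the ratio of the second term to the first:
\begin{equation}
\frac{(\sigma_{tot}/2-\sigma_{el})^2}{\sigma_{el}\,\sigma_{in}}
\left[1-\frac{Ax(1-x)^{A-1}}{1-(1-x)^A}\right]e^{-q^2R_G^2/2},
\qquad x=\frac{\sigma_{in}}{\pi R_G^2}.
\end{equation}
For $A=12$, $R_G^2=3.7$ fm$^2$, $\sigma_{tot}=39$ mb and $\sigma_{el}=7$ mb, this is $0.63\,e^{-q^2R_G^2/2}$. At 31 GeV/c it is about 0.6 for $M=1.44$ GeV and 0.3 for $M=3$ GeV. At 158 GeV/c it is about 0.6 for both masses. These are rough estimates, but they indicate that the missing term is large at the energies of Ref.~\cite{Uzhi}.

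\section{Nucleus--nucleus interactions}
Let nuclei of $A$ and $B$ nucleons collide with a coherence length much larger than their sizes. Each projectile--target pair $e=(i,j)$ has an amplitude $s_e=s_{ij}(\alpha_i,\alpha_j)$. Call $i$ and $j$ \emph{partners} if $s_e$ is not identically 1.

Let ${\cal C}$ be the set of pairs that collide absorptively, $W$ the set of nucleons in these pairs, and $U$ the set of all other nucleons. An event consists of ${\cal C}$ and the physical states $f_i$ for $i\in U$. Its probability is
\begin{equation}
P({\cal C},f)=\sum_{\alpha_W}\Big|\sum_{\alpha_U}\Psi_{\cal C}(\alpha)\prod_{i\in U}\langle f_i|\alpha_i\rangle\Big|^2,
\label{PAB}
\end{equation}
\[
\Psi_{\cal C}(\alpha)=\prod_i\gamma_{\alpha_i}\prod_{e\notin{\cal C}}s_e\prod_{e\in{\cal C}}\sqrt{1-|s_e|^2}.
\]
For $A=B=1$ this gives the usual single and double diffraction probabilities. In general it contains $K^{A+B}$ terms, and the inner sum has terms of both signs. The method of Section~2 would need a vector with $K^{\min(A,B)}$ components.

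The way out is to generate the absorption first. It can be sampled classically, and it removes the nucleons of $W$ from the coherent sum.

Number the nucleons of $U$ as $1,\dots,n$, in any order determined by ${\cal C}$ and the positions. The \emph{boundary} $\partial_k$ is the set of nucleons $j>k$ of $U$ having a partner among $1,\dots,k$. Note that $\partial_{k-1}\subset\partial_k\cup\{k\}$. Define
\[
h_k(\alpha)=\gamma_\alpha\prod_{j\in W}s_{kj}(\alpha,\alpha_j),
\]
and, starting from $\phi_0=1$,
\begin{equation}
\phi_k(\alpha_{\partial_k})=\sum_{\alpha_k}\langle f_k|\alpha_k\rangle\,h_k(\alpha_k)\,
\phi_{k-1}(\alpha_{\partial_{k-1}})\prod_{j>k}s_{kj}(\alpha_k,\alpha_j).
\label{rec}
\end{equation}
Both products run over partners of $k$. The generator is:
\begin{verbatim}
 draw alpha(i) for every nucleon with probability |gamma|^2
 put each pair in C with probability 1 - |s|^2
 number the nucleons of U;  phi(0) = 1
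 do k = 1, n
    for each value of f(k), evaluate phi(k) at the drawn alphas
    choose f(k) with probability proportional to |phi(k)|^2
    with this f(k), tabulate phi(k) for all alphas on the boundary
 end do
\end{verbatim}

\begin{theorem}\label{exact}
For arbitrary positions and amplitudes, the generated events have exactly the distribution (\ref{PAB}). The cost is $O(K)$ per pair of partners, plus $O\big(K^2\sum_k(2K)^{|\partial_k|}\big)$.
\end{theorem}
\begin{proof}
The first two lines produce $({\cal C},\alpha)$ with probability $|\Psi_{\cal C}(\alpha)|^2$. Fix ${\cal C}$ and $\alpha_W$. Put $\Psi_0=\Psi_{\cal C}$ and
\[
\Psi_k(f_1,\dots,f_k,\alpha_{k+1},\dots,\alpha_n)=\sum_{\alpha_k}\langle f_k|\alpha_k\rangle\,\Psi_{k-1}.
\]
By (\ref{rec}), $\Psi_k$ equals $\phi_k$ times factors that do not involve nucleons $1,\dots,k$. Hence step $k$ chooses $f_k$ with probability $|\Psi_k|^2/\sum_{f_k}|\Psi_k|^2$.

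Suppose that before this step the variables ${\cal C}$, $\alpha_W$, $f_1,\dots,f_{k-1}$, $\alpha_k,\dots,\alpha_n$ have joint probability $|\Psi_{k-1}|^2$. The step does not use the drawn value of $\alpha_k$. Summing over it leaves
\[
\sum_{\alpha_k}|\Psi_{k-1}|^2=\sum_{f_k}|\Psi_k|^2,
\]
because the change of basis is unitary. This cancels the denominator, and shows that the denominator vanishes with probability zero. After the step the joint probability is therefore $|\Psi_k|^2$. At $k=n$, summation over $\alpha_W$ gives (\ref{PAB}).

The functions $h_k$ cost $O(K)$ per pair. The table $\phi_k$ has $K^{|\partial_k|}$ entries. Each is a sum of $K$ products of $O(1+|\partial_k|)$ factors, and $1+|\partial_k|\le2^{|\partial_k|}$. The choice of $f_k$ needs $K$ further entries.
\end{proof}

The resampling step is the gate-by-gate method of Bravyi, Gosset and Liu \cite{BGL}. Contraction along an ordering with a small boundary is standard \cite{MS}. It is also known that decoherence can split a quantum system into tractable parts \cite{Aharonov}. What has to be proved here is that nuclear absorption keeps the boundary small.

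Numbering the heavier nucleus first always gives $|\partial_k|\le\min(A,B)$. For two channels and a carbon projectile, the tables thus have at most 4096 entries on any target. The next theorem removes the exponential dependence for heavy nuclei.

Let the $A$ nucleons of the first nucleus be drawn independently from the Woods--Saxon density $\rho(r)=\rho_0/[1+e^{(r-R)/a}]$. Here $\rho_0$ and $a$ are fixed, so $R=O(A^{1/3})$, and $A$ is large enough that $R\ge a$. The $B$ nucleons of the second nucleus may have any fixed positions, so all impact parameters are covered.

\begin{theorem}\label{cost}
(a) Divide the transverse plane into square cells of side $\ell$. Suppose that $s_e=1$ unless the two nucleons lie in equal or touching cells, and that for such pairs $|s_e|\le\zeta<1$ in all eigenstates. With the numbering given below, the mean cost of an exact event is
\[
O\big((A+B)A^{1/3}\big).
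\]
The constant depends only on $K,\zeta,\ell,\rho_0$ and $a$.

(b) Suppose only that $s=1$ for $b>d$, and that $|s|\le\zeta<1$ in all eigenstates for $b\le b_0$, with some $b_0>0$. Let $B\le A$. For each $\nu>0$, the cost is bounded by a power of $A$ with probability $1-O(A^{-\nu})$. The power depends on $\nu$ and on the model.
\end{theorem}

Condition (a) holds for any multi-channel eikonal with strictly positive opacities, for example Gaussian ones, once distant pairs are dropped by a cell list. No weakness of the interaction or of the fluctuations is assumed. A central $A+A$ collision then has of order $A^{4/3}$ absorptive pairs. The bound in (a) is therefore of the same order as the cost of merely listing ${\cal C}$.

\begin{proof}
In case (a) put $d=2\sqrt2\,\ell$, so that in both cases partners are at most $d$ apart. Transverse radii and angles are measured from the centre of the first nucleus. Its thickness function is $T(r)$.

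\emph{Step 1: the numbering.}
Call $X\subset U$ a \emph{cover} if it contains at least one member of every pair of partners in $U$. Number first the nucleons having no partner in $U$; they create no boundary. List the remaining members of $X$ as $v_1,v_2,\dots$ by increasing polar angle $\theta_l\in[0,2\pi)$. At stage $l$, number the still unnumbered partners of $v_l$ in $U\setminus X$, and then $v_l$ itself.

All partners in $U$ of a nucleon of $U\setminus X$ lie in $X$, and are numbered after it. Such a nucleon never belongs to a boundary. So during stage $l$ a boundary nucleon is some $v_{l'}$ with $l'\ge l$, and it lies within $2d$ of some $v_{l''}$ with $l''\le l$. Since $\theta_{l''}\le\theta_l\le\theta_{l'}$, the segment joining them meets the ray $\theta=\theta_l$ or the ray $\theta=0$. Hence the boundary lies within $2d$ of these two rays.

Fix $\lceil R/a\rceil$ equally spaced rays. The \emph{window} of such a ray consists of all points within $3d+2\pi a$ of it or of the ray $\theta=0$, together with all points at $r>2R$. At $r\le2R$, any ray is within $2\pi a$ of the nearest fixed ray. Thus every boundary, together with its $d$-neighbourhood, lies in one of $O(R)$ windows.

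\emph{Step 2: the nuclear surface.}
Since $|\nabla\rho|\le\rho/a$, we have $|T'|\le T/a$. The mean number $\lambda_c$ of first-nucleus nucleons in a cell $c$ is therefore within a constant factor of $T$ at the cell centre.

For $r\ge R$, the density is within a factor 2 of $\rho_0e^{(R-r)/a}$. Also $\int e^{-\sqrt{r^2+z^2}/a}dz=2r\,{\rm K}_1(r/a)$, where ${\rm K}_1$ is the modified Bessel function. So for $r\ge R$, $T(r)$ is within a constant factor of
\[
T_0(r)=\sqrt r\,e^{-(r-R)/a},\qquad T_0'/T_0\le-1/(2a).
\]
For $r<R$ we have ${\rm const}\cdot\sqrt R\le T(R)\le T(r)=O(R)$.

Write $c\in\Omega$ if the centre of $c$ lies in the window $\Omega$. Then, uniformly in $A$ and $\Omega$,
\begin{equation}
\sum_{c\in\Omega}\lambda_c\,e^{-(1-\zeta)\lambda_c}=O(1).
\label{surf}
\end{equation}
Indeed, there are three groups of cells.
\begin{itemize}
\item The $O(R)$ cells at $r<R$ each give a term exponentially small in $\sqrt R$.
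\item For $R\le r\le2R$ there are $O(1)$ cells per unit of $r$. Each gives $O(\min(T_0,1/T_0))$, and these terms are bounded by two geometric series.
\item The cells at $r>2R$ have $\sum\lambda_c=O(R^{3/2}e^{-R/a})$.
\end{itemize}

\emph{Step 3: the cover in case (a).}
For each ordered pair $(c,c')$ of equal or touching cells, compare two groups in $U$: the first-nucleus nucleons in $c$, and the second-nucleus nucleons in $c'$. Put the smaller group into $X$, taking the first in case of a tie. This gives a cover with $|X|\le9A$.

Let $n_c$ and $n'_{c'}$ be the total numbers of these two kinds of nucleons, absorbed or not. Consider only the $n_cn'_{c'}$ pairs between them. Count, on each side, the nucleons for which none of these pairs is absorptive, and let $m_{cc'}$ be the smaller count. The cell pair contributes at most $m_{cc'}$ nucleons to $X$. By Step 1, each boundary satisfies, for some window $\Omega$,
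\[
|\partial_k|\le M_\Omega=\sum_{c\in\Omega}\sum_{c'}m_{cc'} .
\]
Given all positions and eigenstates, the $m_{cc'}$ are independent, since they depend on disjoint sets of pairs.

Choose $j$ nucleons on each side, where $j\le\min(n_c,n'_{c'})$. They belong to
\[
j(n_c+n'_{c'})-j^2\ge j(n_c+n'_{c'})/2
\]
of the pairs considered. Each pair is non-absorptive with probability at most $\zeta^2$. With $w(n)=n\zeta^n$, the union bound gives
\[
{\rm Prob}(m_{cc'}\ge j)\le\binom{n_c}{j}\binom{n'_{c'}}{j}\zeta^{j(n_c+n'_{c'})}
\le\frac{[w(n_c)\,w(n'_{c'})]^j}{j!}.
\]
Let $\kappa=2K$ and $w_*=\max_nw(n)<\infty$. Multiplying by $\kappa^j$ and summing over $j\ge0$ bounds the conditional mean of $\kappa^{m_{cc'}}$ by $\exp[\kappa w_*w(n_c)]$. Each $c$ has nine cells $c'$. By independence and by convexity of the exponential on $[0,w_*]$,
\begin{equation}
\mathbb E\,\kappa^{M_\Omega}\le\mathbb E\prod_{c\in\Omega}[1+\mu\,w(n_c)],
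\qquad \mu=\frac{e^{9\kappa w_*^2}-1}{w_*}.
\label{mom}
\end{equation}
The second nucleus has dropped out of this bound.

\emph{Step 4: the average over positions.}
The $n_c$ are multinomial with probabilities $\lambda_c/A$. Take a set $S$ of $j\le A$ cells and put $\Lambda=\sum_{c\in S}\lambda_c\le A$. Differentiation of the multinomial generating function gives
\[
\mathbb E\prod_{c\in S}w(n_c)=\frac{A!}{(A-j)!}\Big[1-\frac{(1-\zeta)\Lambda}{A}\Big]^{A-j}\prod_{c\in S}\frac{\zeta\lambda_c}{A}
\le\prod_{c\in S}e\,\lambda_c\,e^{-(1-\zeta)\lambda_c}.
\]
For $j>A$ the left side vanishes. Expanding the product in (\ref{mom}) and using (\ref{surf}), we obtain
\[
\mathbb E\,\kappa^{M_\Omega}\le\exp\Big[e\mu\sum_{c\in\Omega}\lambda_ce^{-(1-\zeta)\lambda_c}\Big]=O(1).
\]
Consequently
\[
\mathbb E\sum_k\kappa^{|\partial_k|}\le(A+B)\sum_\Omega\mathbb E\,\kappa^{M_\Omega}=O((A+B)R).
\]
The mean number of pairs of partners is $O(BR)$, and the cell list finds them at this cost plus $O(A+B)$. Sorting $X$ costs $O(A\ln A)$. Theorem~\ref{exact} now gives (a).

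\emph{Step 5: case (b).}
Define $r_*$ by $T(r_*)=H\ln A$, with a constant $H$. For large $A$, Step 2 gives $r_*>R$. Let $X$ consist of the unabsorbed first-nucleus nucleons at $r\ge r_*$ and the unabsorbed second-nucleus nucleons at $r<r_*+d$. This is a cover.

Take a second-nucleus nucleon at $r<r_*+d$. The mean number of first-nucleus nucleons within $b_0$ of it is at least $\lambda=\pi b_0^2e^{-(d+b_0)/a}H\ln A$. It stays unabsorbed with probability at most $e^{-(1-\zeta^2)\lambda}$. For large enough $H$, all such nucleons are absorbed with probability $1-O(A^{-\nu})$.

By Step 2, the number $N$ of first-nucleus nucleons at $r\ge r_*$ in a given window is binomial with mean $O(\ln A)$. It obeys ${\rm Prob}(N\ge t)\le\exp[(e-1)\mathbb EN-t]$. Hence $N=O(\ln A)$ in all $O(R)$ windows with probability $1-O(A^{-\nu})$. Then every $|\partial_k|$ is $O(\ln A)$, and Theorem~\ref{exact} gives (b).
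\end{proof}

The constant in (\ref{mom}) is very large when $\zeta$ is close to 1. Theorem~\ref{cost} establishes the growth with the mass numbers for a fixed model. It is not an estimate of computer time.

Truncation is needed only for the cost bound, and its error is controlled. Distribution (\ref{PAB}) results from a fixed measurement on the unit vector $\sum_{{\cal C},\alpha}\Psi_{\cal C}(\alpha)|{\cal C},\alpha\rangle$. Set $s_e=1$ for some pairs, and let $\epsilon=\sum\langle|1-s_e|\rangle$ over these pairs. The old and new vectors have overlap $\langle\prod s_e\rangle$, with the product over the same pairs. Its modulus is at least $1-\epsilon$. The trace distance between the two states, and hence the change in the probability of any class of events, is at most $\sqrt{2\epsilon}$.

Angantyr uses a continuum of eigenstates, to which Theorems~\ref{exact} and \ref{cost} do not apply. In that case a simple rule is still exact for each nucleus separately. To my recollection, the idea of deciding on an excitation at fixed eigenstates of the partners is already used in QGSJET \cite{QGSJET}. The auxiliary state is borrowed from Ref.~\cite{Angantyr}.

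\begin{proposition}
Let $0\le s\le1$, with any distribution of eigenstates. Draw the eigenstates and ${\cal C}$ as above. For each $i\in U$ draw one auxiliary state $\alpha_i'$, and put
\[
F=\prod_js_{ij}(\alpha_i,\alpha_j),\qquad F'=\prod_js_{ij}(\alpha_i',\alpha_j).
\]
Declare $i$ excited with probability $(F-F')^2/(F^2+F'^2)$. Then, for either nucleus, the joint distribution of ${\cal C}$ and of the set of its excited nucleons is exact.
\end{proposition}
\begin{proof}
The stated probability lies in $[0,1]$ because $FF'\ge0$. Sum (\ref{PAB}) over the final states of the other nucleus. By completeness, its eigenstates become classical variables. At fixed values of these variables, the expression factorizes over the nucleons $i$. An absorbed nucleon has the classical weight used by the generator. An unabsorbed one has weight $\langle F\rangle^2$ in the ground state and ${\rm Var}\,F$ if excited.

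The generator also factorizes. It leaves $i$ unabsorbed with probability $\langle F^2\rangle$. By symmetry between $\alpha_i$ and $\alpha_i'$, it leaves $i$ unabsorbed and excited with probability
\[
\Big\langle F^2\,\frac{(F-F')^2}{F^2+F'^2}\Big\rangle=\tfrac12\langle(F-F')^2\rangle={\rm Var}\,F.\qedhere
\]
\end{proof}
This rule does not in general give the correlations between the two nuclei, such as double diffraction. Theorem~\ref{exact} does.

\section*{Conclusion}
\begin{itemize}
\item No tuning of binary reactions reproduces Good--Walker diffraction both on a nucleon and on all configurations of a nucleus.

\item In $p{\rm C}$ interactions the process can be generated exactly at any coherence length. An estimate indicates that the interference missing from the imitation of Ref.~\cite{Uzhi} adds about 30--60\% to pure projectile diffraction.

\item In nucleus--nucleus interactions at long coherence length, the complete pattern of absorption and excitation can be generated exactly. Under condition (a) of Theorem~\ref{cost}, the mean cost is $O((A+B)A^{1/3})$.

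\item The algorithms determine which nucleons are absorbed or excited, and into which states. Transverse momenta, decays and string fragmentation must come from the host code. The algorithms have not been coded, and it is not shown that they bring UrQMD into agreement with the NA49 and NA61/SHINE spectra. Nucleus--nucleus interactions at finite coherence length also remain open.
\end{itemize}

\end{document}
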